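\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pE}{\tilde{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Dual}{\mathbb{D}}
\newcommand{\inj}{\mathrm{inj}}

\title{Sum of squares lower bounds for prime power conjectures\\ from a field that does not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projective planes of order $n$ and complete sets of mutually unbiased bases in $\C^n$ exist when $n$ is a prime power and are conjectured not to exist otherwise. Linear and semidefinite certificates have confirmed both conjectures for $n=6$. In this paper, we show that sum of squares (SOS) certificates of bounded degree cannot confirm either conjecture for infinitely many $n$. More precisely, for every large $n$:
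\begin{enumerate}
\item SOS needs degree $\Omega(\log n/\log\log n)$ to rule out a projective plane of order $n$. This includes the orders excluded by the Bruck--Ryser theorem.
\item SOS needs degree $\Omega(\log n/\log\log n)$ to rule out $n+1$ mutually unbiased bases in $\C^n$. The best previous lower bound we know of for general $n$ was at degree $4$.
\end{enumerate}

Both bounds come from one theorem: if a symmetric problem is solved by a fixed formula over the fields $\F_{p^s}$, then low degree SOS behaves as if there were a field with $n$ elements. We follow Potechin's method of interpolating pseudo-expectation values from the parameter values where solutions exist. Here those values are not rational functions of the parameter, so we interpolate eigenvalues of Frobenius instead, and we prove positivity using the near-orthogonality of perverse sheaves. An example shows that the general theorem cannot be improved beyond degree $O(\log^2 n)$.
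\end{abstract}

\thispagestyle{empty}
\newpage

\section{Introduction}
Two well-known existence problems have the same status. A projective plane of order $n$ exists whenever $n$ is a prime power, and no plane of any other order is known. The Bruck--Ryser theorem \cite{BR49} excludes infinitely many orders, including all $n\equiv 6 \pmod 8$, and a computer search excludes $n=10$ \cite{LTS89}. Similarly, $\C^n$ contains at most $n+1$ mutually unbiased bases (MUBs), this bound is attained when $n$ is a prime power \cite{WF89}, and it is not known to be attained in any other dimension.

Both problems ask whether a system of polynomial equations has a real solution, so it is natural to attack them with convex relaxations. For MUBs, this has been proposed through the sum of squares hierarchy (SOS) \cite{BW10}, through its noncommutative versions \cite{NPA12,GrP24}, and through positive definite functions \cite{KMW18}. The last approach also gives a short proof that there is no plane of order $6$ \cite{MW18}. Recently, exact Fourier certificates of low order have ruled out seven MUBs in $\C^6$ \cite{OAI26b,YLLD26}; see also \cite{OAI26a}.

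This leaves the question of how far such methods can go. It is asked for degree $4$ and $n=6$ in \cite[Open Problem 23]{Ran}, and Bandeira, Doppelbauer, and Kunisky \cite{BDK22} conjecture that the two-point method of \cite{KMW18} fails in every dimension. In this paper, we settle the asymptotic form of the question for SOS: is there a fixed degree at which SOS rules out a projective plane, or a complete set of MUBs, for infinitely many $n$? We show that the answer is no, with an explicit growth rate.

\subsection{Equations and SOS lower bounds for projective planes and MUBs}\label{equationssubsection}
For projective planes, let $N=n^2+n+1$ and take a real variable $x_{ab}$ for all $a,b\in[N]$, which should be $1$ if point $a$ is on line $b$ and $0$ if it is not. The \emph{plane equations of order $n$} are:
\begin{enumerate}
\item $x_{ab}^2=x_{ab}$ for all $a,b$.
\item $\sum_b x_{ab}=n+1$ for all $a$, and $\sum_a x_{ab}=n+1$ for all $b$.
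\item $\sum_b x_{ab}x_{a'b}=1$ for all $a\neq a'$, and $\sum_a x_{ab}x_{ab'}=1$ for all $b\neq b'$.
\end{enumerate}
\begin{theorem}[SOS lower bound for projective planes]\label{planetheorem} \ \\
There is a constant $c>0$ such that for all sufficiently large $n$, the plane equations of order $n$ have no SOS refutation of degree at most $c\log n/\log\log n$.
\end{theorem}
In particular, the Bruck--Ryser theorem has no SOS proof of bounded degree.

For MUBs, we may take the first basis to be the standard basis. We write the $i$th vector of the $b$th remaining basis as $n^{-1/2}(z_{bi1},\dots,z_{bin})$, where the $z_{bij}$ with $b,i,j\in[n]$ are complex variables. The \emph{MUB equations of order $n$} are:
\begin{enumerate}
\item $|z_{bij}|^2=1$ for all $b,i,j$.
\item $\sum_j z_{bij}\bar z_{bi'j}=n\delta_{ii'}$ for all $b,i,i'$, and $\sum_i z_{bij}\bar z_{bij'}=n\delta_{jj'}$ for all $b,j,j'$.
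\item $\big|\sum_j z_{bij}\bar z_{b'i'j}\big|^2=n$ for all $b\neq b'$ and all $i,i'$.
\end{enumerate}
\begin{theorem}[SOS lower bound for MUBs]\label{mubtheorem} \ \\
There is a constant $c>0$ such that for all sufficiently large $n$, the MUB equations of order $n$ have no SOS refutation of degree at most $c\log n/\log\log n$.
\end{theorem}
Fixing the first basis can only help a refutation, and the entries of the projectors onto the basis vectors are quadratic in our variables. Thus, after changing $c$, Theorem \ref{mubtheorem} also holds in unnormalized vector coordinates and in projector coordinates. In subsection \ref{tracialsubsection} we deduce it for the noncommutative hierarchy as well.

\subsection{Relation to previous work}
\paragraph{Lower bounds for these problems.}
Sarkar \cite{Sar26} showed that degree $4$ SOS in vector coordinates cannot bound the number of MUBs in any dimension. Bandeira, Doppelbauer, and Kunisky \cite{BDK22} showed that the method of \cite{KMW18} cannot exclude seven MUBs in $\C^6$ with a polynomial of degree at most $6$. Gribling and Polak \cite{GrP24} reduced the noncommutative hierarchy by symmetry and computed its low levels in small dimensions. For neither problem do we know of an earlier SOS lower bound which grows with $n$.

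\paragraph{Symmetry and interpolation.}
Our starting point is the work of Potechin \cite{Pot19}, which generalizes Grigoriev's knapsack lower bound \cite{Gri01}. We take three ideas from it.
\begin{enumerate}
\item Pseudo-expectation values can be read off from a \emph{story}. This is a description of a solution which is \emph{honest}, meaning true, for many values of a parameter and which is then told for other values.
\item The problem equations hold for the other values because they hold for the honest ones.
\item By symmetry \cite{GP04,RSST18,Pot19}, positivity only has to be checked for polynomials which are symmetric in all but a few indices.
\end{enumerate}
The theorems of \cite{Pot19} do not apply to our problems. They need the story's probabilities to be rational functions of the parameters. They also use that a few indices can be in only finitely many configurations, each with a non-negative probability. Over finite fields the probabilities are not rational functions, and the configurations vary in algebraic families.

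For Nullstellensatz and polynomial calculus, which involve no positivity, the dependence of symmetric systems on their size was studied by Riis and Sitharam \cite{RS97} and by Kraj\'i\v{c}ek \cite{Kra00}, who replaced counting by an abstract Euler characteristic.

\paragraph{Algebraic geometry.}
The map we use for interpolation is the classical weight polynomial, evaluated at $\sqrt n$. The near-orthogonality of trace functions of perverse sheaves is due to Deligne and Katz \cite{Del80,Kat05}. Sawin, Forey, Fres\'an, and Kowalski \cite{SFFK23} made it quantitative. Our Betti number estimate is in the spirit of their work, and we prove it directly because we need to track its dependence on the dimension. Our contribution is to show that this near-orthogonality makes the weight polynomial a positive functional at values of $n$ where there is no field, and to turn this into SOS lower bounds.

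\subsection{Paper outline}
Section \ref{prelimsection} defines SOS and the class of problems we consider. Section \ref{informalsection} explains the argument informally. Section \ref{symmetrysection} gives the reduction by symmetry. Section \ref{storysection} defines field stories and derives the lower bounds from a positivity theorem, which we prove in Section \ref{positivitysection}. Section \ref{discussionsection} treats the noncommutative hierarchy and the limits of the method.

\section{Preliminaries}\label{prelimsection}
We write $[N]=\{1,\dots,N\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$.

\subsection{SOS and pseudo-expectation values}
Our variables $z_e$ are complex, and a polynomial is a polynomial in the $z_e$ and $\bar z_e$ with complex coefficients. We treat a real variable by adding the equation $z_e=\bar z_e$.
\begin{definition}
A degree $D$ SOS refutation of the equations $\{s_i=0\}$ is an identity
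\[
-1=\mathrm{Re}\sum_i f_is_i+\sum_j|g_j|^2
\]
where $\deg f_i+\deg s_i\le D$ for all $i$ and $\deg g_j\le D/2$ for all $j$.
\end{definition}
This is the usual SOS proof system in the real and imaginary parts of the variables.
\begin{definition}\label{pseudodefinition}
Degree $D$ pseudo-expectation values for $\{s_i=0\}$ are given by a $\C$-linear functional $\pE$ on polynomials of degree at most $D$ such that
\begin{enumerate}
\item $\pE[1]=1$, and $\pE[\bar f]$ is the complex conjugate of $\pE[f]$.
\item $\pE[fs_i]=0$ if $\deg f+\deg s_i\le D$.
\item $\pE[|g|^2]\ge0$ if $\deg g\le D/2$.
\end{enumerate}
\end{definition}
If such an $\pE$ exists then there is no degree $D$ refutation, since applying $\pE$ to one would give $-1\ge0$.

\subsection{Shapes and uniform problems}
Fix an arity $t$. The variables are $\{z_e:e\in[N]^t\}$, and the symmetric group $\mathfrak S_N$ acts on them by permuting indices. We need a way to write polynomials which makes sense for all $N$ at once.
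\begin{definition}[Shapes] \
\begin{enumerate}
\item A shape $\tau$ with $k$ roots consists of a finite set of symbols $J\supseteq[k]$ and a monomial in $\{z_e,\bar z_e:e\in J^t\}$. The symbols in $[k]$ are the roots, the others are free, and $|J|$ is the size of $\tau$.
\item For $c\in[N]^k$, we let $S_\tau(c)$ be the sum, over all maps $\phi:J\to[N]$ which extend $c$, of the monomial with each symbol replaced by its image under $\phi$.
\item For injective $c$, we let $S^{\inj}_\tau(c)$ be the same sum taken over injective $\phi$.
\end{enumerate}
\end{definition}
Grouping the maps $\phi$ according to which symbols they identify, we have for injective $c$ that
\begin{equation}\label{partitionequation}
S_\tau(c)=\sum_\pi S^{\inj}_{\tau/\pi}(c).
\end{equation}
Here $\pi$ ranges over the partitions of $J$ which keep the roots apart, and $\tau/\pi$ is obtained by merging each block. This system is unitriangular, so $S^{\inj}_\tau(c)$ is an integer combination of the $S_{\tau/\pi}(c)$ with coefficients independent of $N$. Likewise, there are integers $\mu(\pi)$ indexed by the partitions of $[k]$ such that for every $k$-tuple $c$,
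\begin{equation}\label{mobiusequation}
1[c\text{ is injective}]=\sum_\pi\mu(\pi)\,1[c\text{ is constant on each block of }\pi].
\end{equation}
\begin{definition}[Uniform problems] \
\begin{enumerate}
\item An expression with $k$ roots is a finite formal sum $\Psi=\sum_\tau\gamma_\tau\tau$ of shapes with $k$ roots, where each $\gamma_\tau$ is a univariate complex polynomial. Its size is the largest size of its shapes.
\item A uniform problem consists of an arity $t$, an integer polynomial $N(\cdot)$ with $N(n)\ge n$ for all $n\ge1$, and a finite list of expressions.
\item At order $n$ we use the index set $[N(n)]$ and write $\Psi_n(c)=\sum_\tau\gamma_\tau(n)S_\tau(c)$. The equations of order $n$ are $\Psi_n(c)=0$ for all $\Psi$ in the list and all injective $c$.
\end{enumerate}
\end{definition}
Expressions with the same roots can be conjugated and multiplied. To multiply two shapes, we identify their roots and keep their free symbols disjoint.
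\begin{example}
The plane equations form a uniform problem with $t=2$ and $N(n)=n^2+n+1$. The MUB equations form a uniform problem with $t=3$ and $N(n)=n$. When the indices of an equation are allowed to coincide, we list one expression for each pattern of coincidences.
\end{example}

\section{Informal statement of techniques and results}\label{informalsection}
\subsection{Finding pseudo-expectation values: a field with $n$ elements}
Our story is that there is a field with $n$ elements and that the solution is the usual one over this field, with its indices randomly permuted. We fix a prime $p$. The story is honest when $n$ is a power $q=p^s$.
\begin{example}
In the plane over $\F_q$, a fraction $\frac{q+1}{q^2+q+1}$ of the point-line pairs are incident. Substituting $n$ for $q$ suggests $\pE[x_{ab}]=\frac{n+1}{n^2+n+1}$.
\end{example}
\begin{example}
The M\"obius--Kantor configuration of eight points and eight lines embeds in the plane over $\F_{2^s}$ exactly when $s$ is even. Its probability is therefore not a rational function of $q$, and we cannot simply substitute $n$ for $q$.
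\end{example}
What survives is that every such count is a finite sum $\sum_\alpha c_\alpha\alpha^s$. We would like to evaluate it at the real number $s=\log_pn$. To do so consistently, we replace each $\alpha$ by $|\alpha|$.
\begin{example}
The equation $y^2+y=x^3$ has $2^s-(i\sqrt2)^s-(-i\sqrt2)^s$ solutions over $\F_{2^s}$. According to the story, it has $n-2\sqrt n$ solutions over the field with $n$ elements.
\end{example}

\subsection{Informal statement and proof of main result}
\begin{theorem}[Informal statement of Theorem \ref{maintheorem}]
Suppose that a single formula, built from polynomials and an additive character of $\F_q$, solves a uniform problem for every power $q$ of $p$. Then for every large $n$, SOS needs degree $\Omega(\log n/\log\log n)$ to refute the equations of order $n$.
\end{theorem}
\begin{proof}[Proof sketch]
The substitution described above is a ring homomorphism $\Theta_n$ which sends $q$ to $n$. It therefore preserves the linear identities which hold over all of the fields $\F_q$, and this gives the problem equations.

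For positivity, symmetry lets us assume that $g$ is symmetric outside of $O(D)$ indices. Over an actual field, once we know the coordinates $a$ of these indices, $g$ has a definite value $F(a)$. Thus, we need to show that $\Theta_n\big(\sum_a|F(a)|^2\big)\ge0$.

We expand $F$ in the trace functions of simple perverse sheaves. The Gram matrix of these functions is the identity plus terms $\pm\alpha^s$ with $|\alpha|\le p^{-1/2}$, and $\Theta_n$ sends each such term to a number of size at most $n^{-1/2}$. We show that there are only $D^{O(D)}$ such terms. The interpolated Gram matrix is then PSD (positive semidefinite) as soon as $n\ge D^{O(D)}$.
\end{proof}

\section{Symmetry and SOS lower bounds}\label{symmetrysection}
The following is the part of \cite[Theorem 4.1]{Pot19} which we need; see also \cite{GP04,RSST18}. We include a proof because our variables are complex and may have repeated indices.
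\begin{lemma}\label{symmetrylemma}
Let $\pE$ be an $\mathfrak S_N$-invariant linear functional on polynomials, let $g$ have degree at most $d$, and let $td\le k\le N$. Then there are polynomials $g_j$ of degree at most $d$, each invariant under the permutations which fix $1,\dots,k$, such that
\[
\pE[|g|^2]=\sum_j\pE[|g_j|^2].
\]
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the space of polynomials of degree at most $d$, and let $\mathfrak S'$ be the subgroup fixing $1,\dots,k$. Every monomial in $\mathcal V$ mentions at most $k$ indices, so $\mathcal V$ is generated as a representation by vectors fixed by $\mathfrak S'$. Hence each irreducible quotient of $\mathcal V$ has a nonzero vector fixed by $\mathfrak S'$.

Write $\mathcal V=\bigoplus_\nu W_\nu\otimes M_\nu$, where the $W_\nu$ are distinct irreducible unitary representations and the $M_\nu$ are multiplicity spaces. Choose an orthonormal basis $w_{\nu,1},w_{\nu,2},\dots$ of $W_\nu$ with $w_{\nu,1}$ fixed by $\mathfrak S'$, and write $g=\sum_{\nu,i}w_{\nu,i}\otimes m_{\nu,i}$. By Schur's lemma, the invariant sesquilinear form $\pE[f\bar f']$ equals $\bigoplus_\nu\langle\cdot,\cdot\rangle\otimes B_\nu$ for some forms $B_\nu$ on $M_\nu$. Thus $\pE[|g|^2]=\sum_{\nu,i}B_\nu(m_{\nu,i},m_{\nu,i})$, and the polynomials $w_{\nu,1}\otimes m_{\nu,i}$ have the required properties.
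\end{proof}

\section{Sum of squares lower bounds from a field story}\label{storysection}
From now on $p$ is a fixed prime, $q$ stands for $p^s$, and $\psi_q(x)=\exp(2\pi i\,\mathrm{Tr}_{\F_q/\F_p}(x)/p)$.

\subsection{Field stories}
\begin{definition}
A field story for a uniform problem consists of closed subvarieties $V\subseteq\A^r$ and $W\subseteq V^t$ and a polynomial $h$ on $(\A^r)^t$, all defined over $\F_p$, such that for every power $q$ of $p$:
\begin{enumerate}
\item $|V(\F_q)|=N(q)$.
\item Using $V(\F_q)$ as the index set, the following assignment $G_q$ satisfies the equations of order $q$:
\[
z_e=\psi_q(h(e))\ \text{ if } e\in W(\F_q),\qquad z_e=0\ \text{ otherwise.}
\]
\end{enumerate}
For $a\in V(\F_q)^k$, we write $S_\tau(G_q;a)$ and $\Psi_q(G_q;a)$ for the values of $S_\tau(a)$ and $\Psi_q(a)$ at $G_q$.
\end{definition}
Varieties are allowed to be reducible.

\subsection{Interpolating in the order of the field}
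\begin{definition}
An exponential sequence is a function $u(s)=\sum_\alpha c_\alpha\alpha^s$, defined on the positive multiples of some integer $s_0$. The sum is finite, with $\alpha\in\C\setminus\{0\}$ and $c_\alpha\in\C$. For $n\ge1$ we define
\[
\Theta_n(u)=\sum_\alpha c_\alpha\,n^{\log_p|\alpha|}.
\]
\end{definition}
\begin{proposition}\label{thetaproposition}
$\Theta_n$ is well defined and is unchanged if we replace $s_0$ by a multiple. It is $\C$-linear and multiplicative, it commutes with complex conjugation, and $\Theta_n(q)=n$.
\end{proposition}
\begin{proof}
On the multiples of $s_0$, sequences $\alpha^s$ with distinct values of $\alpha^{s_0}$ are linearly independent, and $\alpha^{s_0}$ determines $|\alpha|$. This gives the first statement. The rest holds because $\alpha\mapsto n^{\log_p|\alpha|}$ is multiplicative, real, invariant under conjugation, and sends $p$ to $n$.
\end{proof}
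If $H$ is a shape without roots then $S_H(G_q)$ is a sum of values of $\psi_q$ over the $\F_q$-points of a fixed variety. By the trace formula (Fact \ref{tracefact}) it is an exponential sequence in $s$. Hence so is $I_H(s):=S^{\inj}_H(G_q)$.
\begin{definition}\label{ourEdefinition}
Fix a field story and an order $n$, and let $N=N(n)$. Given a monomial which mentions exactly $v$ indices, let $H$ be the shape without roots obtained by viewing these indices as free symbols. We define $\pE$ on this monomial to be
\[
\frac{\Theta_n(I_H)}{(N)_v}
\]
and extend $\pE$ linearly.
\end{definition}
This functional is $\mathfrak S_N$-invariant, and by Proposition \ref{thetaproposition} it satisfies condition 1 of Definition \ref{pseudodefinition}. The next lemma says that we may compute with $\pE$ by computing over $\F_q$ and then applying $\Theta_n$.
\begin{lemma}\label{transferlemma}
If $\Psi$ is an expression with $k$ roots and size at most $N$, then for every injective $c\in[N]^k$,
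\[
\pE[\Psi_n(c)]=\frac1{(N)_k}\,\Theta_n\Big(\sum_{a\in V(\F_q)^k\text{ injective}}\Psi_q(G_q;a)\Big).
\]
\end{lemma}
\begin{proof}
For any polynomial $\gamma$ we have $\Theta_n(\gamma(q)u)=\gamma(n)\Theta_n(u)$. By this and \eqref{partitionequation}, it is enough to prove the formula with $S^{\inj}_\tau$ in place of $\Psi$, for a shape $\tau$ of size $w\le N$.

Suppose that $v$ of the symbols of $\tau$ occur in its monomial, and let $H$ be the shape without roots on these $v$ symbols. Then $S^{\inj}_\tau(c)$ is a sum of $(N-k)_{w-k}$ monomials of shape $H$, so
\[
\pE[S^{\inj}_\tau(c)]=\frac{(N-k)_{w-k}}{(N)_v}\,\Theta_n(I_H).
\]
On the other hand, $\sum_aS^{\inj}_\tau(G_q;a)=(N(q)-v)_{w-v}\,I_H(s)$ for all $s$, and $\Theta_n$ sends this to $(N-v)_{w-v}\,\Theta_n(I_H)$. The formula follows because $(N)_k(N-k)_{w-k}=(N)_w=(N)_v(N-v)_{w-v}$.
\end{proof}

\subsection{SOS lower bounds from field stories}
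We now state the positivity theorem, whose proof is in Section \ref{positivitysection}.
\begin{definition}
A basic function of complexity $(m,\delta)$ on $\A^{m_1}$ is a family of functions $f:\F_q^{m_1}\to\C$, one for each $q$, of the form
\[
f(a)=\sum_{y\in\F_q^{m_2}:\ (a,y)\in Y(\F_q)}\psi_q(h(a,y)).
\]
Here $m_1,m_2\le m$, the variety $Y\subseteq\A^{m_1+m_2}$ is defined by at most $m$ polynomials, and these polynomials and $h$ have coefficients in $\F_p$ and degree at most $\delta$.
\end{definition}
\begin{theorem}\label{positivitytheorem}
Let $m\ge1$ and $\delta\ge p$. Let $F$ be a linear combination, with constant complex coefficients, of $R$ basic functions of complexity $(m,\delta)$ on $\A^{m_1}$. If $\sqrt n\ge R^2(36\delta m)^{7m}$ then
\[
\Theta_n\Big(\sum_{a\in\F_q^{m_1}}|F(a)|^2\Big)\ge0.
\]
\end{theorem}
\begin{theorem}\label{maintheorem}
If a uniform problem has a field story, then there is a constant $C$ such that whenever $D\ge2$ and $n\ge D^{CD}$, the functional $\pE$ of Definition \ref{ourEdefinition} gives degree $D$ pseudo-expectation values for the equations of order $n$.

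Consequently, there is a $c>0$ such that for all large $n$, these equations have no SOS refutation of degree at most $c\log n/\log\log n$.
\end{theorem}
\begin{proof}
All implied constants depend only on the problem and the story. Every expression below has size $O(D)$, which is at most $N$ if $C$ is large enough, so Lemma \ref{transferlemma} applies. We have to check conditions 2 and 3 of Definition \ref{pseudodefinition}.

For condition 2, let $f$ be a monomial of degree at most $D$ and let $\Psi_n(c)=0$ be one of the equations. Extend $c$ to an injective tuple $c'$ which also contains the indices of $f$. Viewing all of these indices as roots, we have $f\,\Psi_n(c)=\Psi'_n(c')$, where the expression $\Psi'$ is $\Psi$ times a monomial in the roots. Since $G_q$ satisfies the equations of order $q$, we have $\Psi'_q(G_q;a)=0$ for all $q$ and all injective $a$. Lemma \ref{transferlemma} gives $\pE[f\,\Psi_n(c)]=0$.

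For condition 3, let $k=tD$ and $c=(1,\dots,k)$. By Lemma \ref{symmetrylemma}, we may assume that $g$ is invariant under the permutations which fix $1,\dots,k$. Then $g$ is a linear combination of orbit sums of monomials, and each orbit sum is a multiple of some $S^{\inj}_\tau(c)$. Inverting \eqref{partitionequation}, we can write
\[
g=\sum_\tau\gamma_\tau S_\tau(c),
\]
where each $\tau$ has $k$ roots, at most $k$ free symbols, and a monomial of degree at most $D$. There are $D^{O(D)}$ such shapes. Since $n$ is fixed, we regard the $\gamma_\tau\in\C$ as constant polynomials. Applying Lemma \ref{transferlemma} to the expression for $|g|^2$,
\[
\pE[|g|^2]=\frac1{(N)_k}\,\Theta_n\Big(\sum_{a\in\F_q^{rk}}|F(a)|^2\Big),
\]
where $F(a)=\sum_\tau\gamma_\tau S_\tau(G_q;a)$ if $a$ is an injective tuple in $V(\F_q)^k$ and $F(a)=0$ otherwise. By \eqref{mobiusequation}, $F=\sum_{\pi,\tau}\mu(\pi)\gamma_\tau f_{\pi,\tau}$, where
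\[
f_{\pi,\tau}(a)=1\big[a\in V(\F_q)^k\text{ is constant on each block of }\pi\big]\,S_\tau(G_q;a).
\]
Each $f_{\pi,\tau}$ is a basic function of complexity $(O(D),O(1))$. To see this, take the following data:
\begin{enumerate}
\item $y$ lists the coordinates of the free symbols of $\tau$.
\item $Y$ is defined by the equations of $V$ for each symbol, the equalities prescribed by $\pi$, and the equations of $W$ for each factor of the monomial.
\item The phase is the sum of $h(e)$ over the factors $z_e$ and $-h(e)$ over the factors $\bar z_e$.
\end{enumerate}
The number of pairs $(\pi,\tau)$ is $D^{O(D)}$. Thus, if $C$ is large enough, Theorem \ref{positivitytheorem} applies and $\pE[|g|^2]\ge0$.

The last statement holds because $D\le c\log n/\log\log n$ implies $D^{CD}\le n$ when $c$ is small and $n$ is large.
\end{proof}

\subsection{Field stories for projective planes and MUBs}
\begin{proof}[Proof of Theorem \ref{planetheorem}]
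Take $p=2$. Let $V\subseteq\A^3$ be the set of vectors whose first nonzero coordinate is $1$. It is the closed subvariety defined by
\[
a_1(a_1-1)=0,\qquad(1-a_1)a_2(a_2-1)=0,\qquad(1-a_1)(1-a_2)(a_3-1)=0,
\]
and $|V(\F_q)|=q^2+q+1$. Let $W=\{(a,b)\in V^2:a_1b_1+a_2b_2+a_3b_3=0\}$ and $h=0$. Then $G_q$ is the incidence matrix of the projective plane over $\F_q$, so this is a field story and Theorem \ref{maintheorem} applies.
\end{proof}
\begin{proof}[Proof of Theorem \ref{mubtheorem}]
Take $p=3$, $V=\A^1$, $W=V^3$, and $h(b,i,j)=bj^2+ij$. This is the construction of \cite{WF89}. The first MUB equation is clear and the second is the orthogonality of additive characters. The third holds because $q$ is odd, so the Gauss sum $\sum_j\psi_q((b-b')j^2+(i-i')j)$ has absolute value $\sqrt q$ whenever $b\neq b'$. Theorem \ref{maintheorem} applies.
\end{proof}
\begin{remark}
At the cost of changing $c$, we may add any finite list of expressions which vanish on every $G_q$. For example, Theorem \ref{planetheorem} still holds if we add the equations $x_{ab}x_{a'b}x_{ab'}x_{a'b'}=0$ for $a\neq a'$ and $b\neq b'$, or equations expressing Pappus's theorem.
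\end{remark}

\section{Verifying positivity}\label{positivitysection}
In this section, we prove Theorem \ref{positivitytheorem}.

\subsection{Facts about $\ell$-adic sheaves}
Fix a prime $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\C$. A complex means a bounded constructible complex of $\overline{\mathbb Q}_\ell$-sheaves, and $\Dual$ denotes Verdier duality. Cohomology is always taken over $\overline\F_p$. We write $\beta(U,K)$ and $\beta_c(U,K)$ for the total dimensions of $H^*(U,K)$ and $H^*_c(U,K)$, and $\beta(U,U';K)$ for the total dimension of the relative cohomology.

The \emph{constituents} of a complex are the Jordan--H\"older factors of its perverse cohomology sheaves. If $K$ is defined over a finite field $\F$, we write $t_K$ for its trace function on points over the finite extensions of $\F$. A \emph{twist} of $K$ is its tensor product with a rank one sheaf coming from $\F$. Twisting multiplies $t_K$ by a sequence of the form $\lambda^s$.

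We use the following published results.
\begin{fact}[Trace formula \cite{Del77}]\label{tracefact}
The sum of $t_K$ over the $\F_q$-points of $X$ is the alternating sum of the traces of the Frobenius of $\F_q$ on the groups $H^i_c(X,K)$. A basic function $f$ is the trace function of $K_f=R\mathrm{pr}_!\mathcal L_\psi(h)$, where $\mathrm{pr}:Y\to\A^{m_1}$ is the projection and $\mathcal L_\psi(h)$ is the Artin--Schreier sheaf. For locally closed $U\subseteq\A^{m_1}$ we have $H^*_c(U,K_f)=H^*_c(\mathrm{pr}^{-1}(U),\mathcal L_\psi(h))$.
\end{fact}
\begin{fact}[Weights {\cite[3.3.1]{Del80}, \cite[5.1.14, 5.3.4, 5.3.9]{BBD82}}]\label{weightfact} \
\begin{enumerate}
\item $K_f$ is mixed, and the constituents of a mixed complex are pure. After a finite extension of the base field, they are geometrically simple.
\item Two geometrically simple perverse sheaves which are geometrically isomorphic are twists of each other.
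\item If $A$ and $B$ are pure of weight $0$ on $X$ over $\F$, then the eigenvalues of Frobenius on $H^i_c(X,A\otimes\Dual B)$ have absolute value at most $|\F|^{i/2}$.
\end{enumerate}
\end{fact}
\begin{fact}[Trace functions {\cite[1.1.2]{Lau87}, \cite[Lemma 1.8.1]{Kat05}}]\label{dualfact} \
\begin{enumerate}
\item The Grothendieck group of complexes over a finite field is free on the simple perverse sheaves, and an element of it is determined by its trace function.
\item (Gabber) If $A$ is perverse and pure of weight $0$ then $t_{\Dual A}=\overline{t_A}$.
\end{enumerate}
\end{fact}
\begin{fact}[General hyperplanes {\cite[Lemma 3.3]{Bei87}; see also \cite{dCM10}}]\label{hyperplanefact}
Let $U\subseteq\A^M$ be closed over $\overline\F_p$, let $P$ be a perverse sheaf on $U$, and let $K$ be a complex on $U$. For all affine hyperplanes $H$ in a dense open set:
\begin{enumerate}
\item $P|_{U\cap H}[-1]$ is perverse, and $H^i(U,U\cap H;P)=0$ for all $i\neq0$.
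\item $(\Dual K)|_{U\cap H}\cong\Dual(K|_{U\cap H})[2]$. This follows from generic base change \cite[Th.\ finitude]{Del77} for the universal hyperplane section, which is smooth over $U$.
\end{enumerate}
\end{fact}
\begin{fact}[Katz \cite{Kat01}]\label{katzfact}
If $Z\subseteq\A^M$ is defined over $\overline\F_p$ by $\rho\ge1$ equations of degree at most $\delta$, then $\beta_c(Z,\overline{\mathbb Q}_\ell)\le6\cdot2^\rho(\rho\delta+3)^{M+1}$.
\end{fact}

\subsection{Betti numbers of constituents}
In this subsection we work over $\overline\F_p$. Fact \ref{katzfact} bounds the cohomology of $K_f$, but we need to bound the cohomology of its constituents, which could be larger because of cancellation. General hyperplane sections remove this cancellation.

We say that perverse sheaves $P_1,\dots,P_L$ form a \emph{list of factors} of $K$ if they are the successive quotients in some finite filtrations of the perverse cohomology sheaves of $K$. They need not be simple and may be zero.
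\begin{lemma}\label{flaglemma}
Let $U\subseteq\A^M$ be closed and let $P_1,\dots,P_L$ be a list of factors of a complex $K$ on $U$. There are affine hyperplanes $H_1,\dots,H_M$ such that, writing $U_j=U\cap H_1\cap\dots\cap H_j$,
\[
\sum_{l=1}^L\beta_c(U,P_l)\le2\sum_{j=0}^M\beta_c(U_j,K).
\]
\end{lemma}
\begin{proof}
The sheaves $Q_l=\Dual P_l$ form a list of factors of $K'=\Dual K$. Choose general hyperplanes $H_1,\dots,H_{M+1}$ one at a time, so that $U_{M+1}=\emptyset$. By Fact \ref{hyperplanefact} and induction on $j$, we can ensure the following for all $j\le M$ and all $l$:
\begin{enumerate}
\item $Q_l|_{U_j}[-j]$ is perverse, and $H^*(U_j,U_{j+1};Q_l)$ is concentrated in degree $-j$.
\item $K'|_{U_j}\cong\Dual(K|_{U_j})[2j]$, so $\beta(U_j,K')=\beta_c(U_j,K)$.
\end{enumerate}
The degree in the first statement does not depend on $l$. Hence the relative cohomology of each perverse cohomology sheaf of $K'$ is also concentrated in degree $-j$, and its dimension is the sum over the factors of that sheaf. The perverse spectral sequence for $H^*(U_j,U_{j+1};K')$ then has a single nonzero column, so
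\[
\sum_l\beta(U_j,U_{j+1};Q_l)=\beta(U_j,U_{j+1};K')\le\beta_c(U_j,K)+\beta_c(U_{j+1},K).
\]
By duality and the long exact sequences of the pairs $(U_j,U_{j+1})$, we also have $\beta_c(U,P_l)=\beta(U,Q_l)\le\sum_{j=0}^M\beta(U_j,U_{j+1};Q_l)$. Summing over $l$ proves the lemma.
\end{proof}
\begin{lemma}\label{bettilemma}
Let $f,f'$ be basic functions of complexity $(m,\delta)$ on $X=\A^{m_1}$, where $m\ge1$ and $\delta\ge p$. As $A$ and $B$ range over the geometric constituents of $K_f$ and $K_{f'}$ respectively,
\[
\sum_{A,B}\beta_c(X,A\otimes B)\le(36\delta m)^{7m}.
\]
\end{lemma}
\begin{proof}
Let $K=K_f\boxtimes K_{f'}$ on $X\times X$. The external product is exact for the perverse $t$-structure \cite[4.2.8]{BBD82}, so the sheaves $A\boxtimes B$ form a list of factors of $K$. The restriction of $A\boxtimes B$ to the diagonal $\Delta$ is $A\otimes B$.

Let $(a,a')$ be the coordinates on $X\times X$. For $T\subseteq[m_1]$, let $U^T$ be the open set where $a_i\neq a'_i$ for all $i\in T$. For any complex $P$ and any locally closed $Z$, the excision sequence gives
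\[
\beta_c(Z\cap\{a_i=a_i'\},P)\le\beta_c(Z,P)+\beta_c(Z\cap\{a_i\neq a_i'\},P).
\]
Applying this to each $i$ in turn, $\beta_c(\Delta,P)\le\sum_T\beta_c(U^T,P)$.

Introducing variables $w_i$ with $w_i(a_i-a_i')=1$ for $i\in T$ makes $U^T$ a closed subvariety of $\A^M$ with $M\le3m$. Restriction to an open set preserves lists of factors, so Lemma \ref{flaglemma} gives
\[
\sum_{A,B}\beta_c(X,A\otimes B)\le2^m\cdot2(3m+1)\cdot\max_{T,j}\beta_c(U^T_j,K).
\]
Let $(Y,h)$ and $(Y',h')$ be the data defining $f$ and $f'$. By the K\"unneth formula and base change, $H^*_c(U^T_j,K)$ is the compactly supported cohomology of $\mathcal L_\psi(h+h')$ on the preimage of $U^T_j$ in $Y\times Y'$. It is therefore a direct summand of $H^*_c(Z,\overline{\mathbb Q}_\ell)$, where $Z$ is the cover of this preimage given by $u^p-u=h+h'$.

The variety $Z$ has at most $5m+1$ variables, namely $a,a',w,y,y',u$. It has at most $6m+1$ equations: $2m$ for $Y\times Y'$, $m$ for $w$, $3m$ for the hyperplanes, and one for $u$. All of them have degree at most $\delta$. By Fact \ref{katzfact}, our sum is at most
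\[
2^{m+1}(3m+1)\cdot6\cdot2^{6m+1}\big((6m+1)\delta+3\big)^{5m+2}\le2^{14m}(9\delta m)^{7m}=(36\delta m)^{7m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{positivitytheorem}}
Let $f_1,\dots,f_R$ be the basic functions in $F$ and let $X=\A^{m_1}$. The conjugates $\bar f_i$ are basic functions of the same complexity, since we can replace $h$ by $-h$. Choose a field $\F=\F_{p^{s_0}}$ with $s_0$ even over which all constituents of all of the $K_{f_i}$ and $K_{\bar f_i}$ are geometrically simple. We work over $\F$ and only consider multiples $s$ of $s_0$, which does not affect $\Theta_n$.

\paragraph{Expanding $F$.}
In the Grothendieck group, write $[K_{f_i}]=\sum_Bn_{i,B}[B]$, where $B$ ranges over simple perverse sheaves. Call $B$ \emph{relevant} if some $n_{i,B}$ is nonzero. A relevant $B$ is a constituent of $K_{f_i}$, so it is pure and has a twist of weight $0$. Choose $A_1,\dots,A_L$, pure of weight $0$, with one from each geometric isomorphism class of relevant sheaves. By Fact \ref{weightfact}, every relevant sheaf is a twist of some $A_j$. Hence there are exponential sequences $u_j$ such that
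\[
F(a)=\sum_{j=1}^Lu_j(s)\,t_{A_j}(a)\qquad\text{for all }a\in X(\F_q).
\]
Let $\Gamma_{jj'}(s)=\sum_{a\in X(\F_q)}t_{A_j}(a)\overline{t_{A_{j'}}(a)}$. By Facts \ref{tracefact} and \ref{dualfact}, this is the alternating trace of Frobenius on $H^*_c(X,A_j\otimes\Dual A_{j'})$, so it is an exponential sequence. Proposition \ref{thetaproposition} gives
\[
\Theta_n\Big(\sum_a|F(a)|^2\Big)=\sum_{j,j'}\Theta_n(u_j)\,\overline{\Theta_n(u_{j'})}\;\Theta_n(\Gamma_{jj'}).
\]
It is therefore enough to show that the Hermitian matrix $(\Theta_n(\Gamma_{jj'}))$ is PSD.

\paragraph{The main term.}
By Verdier duality, $H^i_c(X,A_j\otimes\Dual A_{j'})$ is dual to the geometric group $\mathrm{Hom}(A_j,A_{j'}[-i])$, compatibly with Frobenius. There are three cases.
\begin{enumerate}
\item For $i>0$ this group is zero, because $A_j$ and $A_{j'}$ are perverse.
\item For $i=0$ it is zero if $j\neq j'$. If $j=j'$ it is spanned by the identity map, which is fixed by Frobenius.
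\item For $i<0$, Fact \ref{weightfact} shows that each eigenvalue on $H^i_c$ contributes a term $\pm\alpha^s$ with $|\alpha|\le p^{-1/2}$. The image of this term under $\Theta_n$ has absolute value at most $n^{-1/2}$.
\end{enumerate}
Thus $(\Theta_n(\Gamma_{jj'}))=\mathrm{Id}+E$, where
\begin{equation}\label{errorequation}
|E_{jj'}|\le n^{-1/2}\,\beta_c(X,A_j\otimes\Dual A_{j'}).
\end{equation}

\paragraph{The error term.}
Geometrically, each $A_j$ is a constituent of some $K_{f_i}$. We claim that each $\Dual A_j$ is geometrically a constituent of some $K_{\bar f_i}$.

To see this, let $B$ be a simple perverse sheaf which is pure. By Gabber's theorem, there is a twist $B^\dagger$ of $\Dual B$ whose trace function is $\overline{t_B}$. Since trace functions determine classes, $B\mapsto B^\dagger$ is injective and $[K_{\bar f_i}]=\sum_Bn_{i,B}[B^\dagger]$. So $B^\dagger$ is a constituent of $K_{\bar f_i}$ whenever $n_{i,B}\neq0$, which proves the claim.

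We now apply Lemma \ref{bettilemma} to the $R^2$ pairs $(f_i,\bar f_{i'})$. Together with \eqref{errorequation}, this gives
\[
\sum_{j,j'}|E_{jj'}|\le n^{-1/2}R^2(36\delta m)^{7m}\le1.
\]
Hence $\|E\|\le1$ and $\mathrm{Id}+E$ is PSD. \qed

\section{Discussion}\label{discussionsection}
\subsection{The noncommutative hierarchy for MUBs}\label{tracialsubsection}
The hierarchy of \cite{NPA12,GrP24} works with self-adjoint noncommuting symbols $P_{bi}$, for $0\le b\le n$ and $i\in[n]$, which stand for the projectors onto the basis vectors. Its relations are
\[
P_{bi}P_{bi'}=\delta_{ii'}P_{bi},\qquad\sum_iP_{bi}=1,\qquad P_{bi}P_{b'i'}P_{bi}=\tfrac1nP_{bi}\quad(b\neq b'),
\]
together with $[P_{bi}uP_{bi},P_{bi}vP_{bi}]=0$ for all words $u,v$.
\begin{corollary}
There is a $c>0$ such that for all large $n$ and all $d\le c\log n/\log\log n$, there is a tracial linear functional $L$ on noncommutative polynomials of degree at most $2d$ which satisfies $L(1)=n$, is non-negative on Hermitian squares, and vanishes on two-sided multiples of these relations.
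\end{corollary}
\begin{proof}
Take the degree $4d$ pseudo-expectation values for the MUB equations. Substitute the $i$th coordinate projector for $P_{0i}$, substitute the matrix $(z_{bij}\bar z_{bij'}/n)_{j,j'}$ for $P_{bi}$ when $b\ge1$, and set $L(w)=\pE[\mathrm{Tr}\,w]$. This functional is tracial, and $\mathrm{Tr}(w^*w)$ is a sum of squared absolute values.

The commutator relations hold identically because each substituted matrix has rank one. For each of the other relations, every matrix entry is a multiple of an MUB equation and has at most twice the degree of the relation.
\end{proof}

\subsection{A limit on field stories}
We now show that Theorem \ref{maintheorem} is not far from optimal. Consider the uniform problem with $N(n)=n$ and real variables $x_{abc}$, meaning $a+b=c$, with the following equations:
\begin{enumerate}
\item $x_{abc}^2=x_{abc}$, \ $x_{abc}x_{abc'}=0$ for $c\neq c'$, \ and $\sum_cx_{abc}=1$.
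\item $x_{abc}=x_{bac}=x_{acb}$.
\item $x_{abu}x_{bcv}(x_{ucw}-x_{avw})=0$.
\end{enumerate}
These say that $[n]$ is a vector space over $\F_2$. Addition in $\F_{2^s}$ gives a field story.
\begin{proposition}
If $n$ is not a power of $2$, these equations have an SOS refutation of degree $O(\log^2n)$.
\end{proposition}
\begin{proof}
Let $k=\lfloor\log_2n\rfloor+2$. Write $f\equiv g$ if $f-g$ is a combination of the equations in degree $O(k^2)$. For a term $T$ built from elements of $[n]$ using $O(k)$ additions, define polynomials $[T=c]$ recursively by
\[
[a=c]=\delta_{ac},\qquad[T+T'=c]=\sum_{u,v}[T=u][T'=v]\,x_{uvc}.
\]
Modulo the first group of equations, these are orthogonal idempotents whose sum over $c$ is $1$. Modulo all three groups, they are unchanged when we rewrite a subterm using commutativity, associativity, or $U+(U+U')=U'$.

Fix $o\in[n]$. For $a\in[n]^k$ and $S\subseteq[k]$, let $\chi_S(a)=[o+\sum_{i\in S}a_i=o]$, so that $\chi_\emptyset=1$. Rewriting shows that $\chi_S\chi_{S'}\equiv\chi_S\chi_{S\triangle S'}$. For a subspace $R\subseteq\F_2^k$, let $\chi_R$ be the product of the $\chi_S$ over a basis of $R$. Up to $\equiv$, this is independent of the basis and $\chi_R\chi_{R'}\equiv\chi_{R+R'}$. Taking a basis in reduced echelon form and summing over the pivot coordinates first, we obtain $\sum_a\chi_R(a)\equiv n^{k-\dim R}$.

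Let $\mu$ be the M\"obius function of the subspace lattice and let $I(a)=\sum_R\mu(0,R)\chi_R(a)$. The rule $\chi_R\chi_{R'}\equiv\chi_{R+R'}$ and M\"obius inversion give $I(a)^2\equiv I(a)$. Therefore
\[
\sum_aI(a)^2\equiv\sum_R\mu(0,R)\,n^{k-\dim R}=\prod_{j=0}^{k-1}(n-2^j).
\]
The last factor is negative and the others are positive, so this gives a refutation.
\end{proof}

\subsection{What remains open}
Our results concern large $n$, and they are not evidence for or against the prime power conjectures themselves. They do not decide the conjecture of \cite{BDK22}, which allows test functions of arbitrary degree. We also do not know the true SOS degree of the Bruck--Ryser theorem, which could be polynomial in $n$. By the previous subsection, a bound beyond $O(\log^2n)$ would have to use more than the existence of a field story.
\begin{remark}
If one only wants the degree to be unbounded, there is a softer approach. After reduction by symmetry \cite{GP04,RSST18}, the degree $D$ semidefinite program has size independent of $n$, so the feasible values of $n$ are governed by a semialgebraic condition which holds at all large prime powers. However, the general bounds on where such a condition stabilizes are at least doubly exponential in $D$. Theorem \ref{positivitytheorem} is what gives the threshold $D^{O(D)}$, and it comes with explicit pseudo-expectation values.
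\end{remark}

\end{document}
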